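\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\bB{{\mathbb B}}
\def\calA{\mathcal{A}}
\def\calG{\mathcal{G}}
\def\calL{\mathcal{L}}
\def\Diff{\mathrm{Diff}}
\def\BDiff{\widetilde{B\mathrm{Diff}}}
\def\inn{\mathrm{int}\,}
\def\Lk{\mathrm{Lk}}
\def\vol{\mathrm{vol}}
\def\tV{\widetilde{V}}

\begin{document}
\title[Non-triviality of Kontsevich's classes]{A short proof of the non-triviality of Kontsevich's characteristic classes for odd-dimensional homology sphere bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
T.~Watanabe showed that Kontsevich's characteristic classes of framed bundles with fiber a 7-dimensional homology sphere detect the whole space of trivalent graphs, even on homotopy groups. We give a short proof, valid in every odd dimension at least 5. The main point is that the obstruction to localizing the propagator lies in a group on which the exchange of two points acts trivially, whereas the propagator is antisymmetric. The bundles and their framings are given by explicit formulas. Watanabe's lower bounds for the rational homotopy groups of $\Diff(D^d\mbox{ rel }\partial)$ follow.
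\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Kontsevich \cite{Kon} used integrals over configuration spaces to attach characteristic classes $\zeta_{2n}$ to framed bundles of odd-dimensional homology spheres. They take values in the space $\calA_{2n}$ of trivalent graphs with $2n$ vertices. For 3-dimensional fibers, Kuperberg and Thurston \cite{KT} computed their effect under surgery on handlebodies, and Lescop \cite{Les} gave a detailed and more general proof. For 7-dimensional fibers, Watanabe \cite[Theorem~4.1]{W1} built a bundle from each trivalent graph, by a parametrized form of Habiro's clasper surgery \cite{Hab}. His main theorem says that $\zeta_{2n}$ recovers the graph from the bundle, and that the class of the bundle comes from rational homotopy. The theorem was developed further in \cite{W2}. The corrigendum \cite{W3} repairs the passage to homotopy groups and covers all odd dimensions at least 5, and even dimensions are treated in \cite{W4}.

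In this paper we reprove that theorem, in all odd dimensions at least 5 (Theorem~\ref{thm:main}). The framing correction for 5-dimensional fibers, which forms a separate part of \cite{W1}, is not our subject. The plan of the computation is that of Kuperberg and Thurston: choose propagators that agree wherever the surgered manifolds agree, discard the configurations that miss a handlebody, and evaluate what remains by triple cup products on closed manifolds. The simplification is in the three steps needed to carry out this plan.

The first and most important is the choice of propagator. In \cite[Appendix~C]{W1}, following \cite{Les}, the propagator is put into an explicit normal form by means of families of Seifert surfaces. The obstruction to doing so is located by a spectral sequence and then evaluated on specially constructed cycles. The later papers follow the same line (see \cite[\S1.2]{W4}), and \cite{W4} devotes two sections to it. We need no normal form and no cycles. The obstruction group comes entirely from the diagonal, so exchanging the two points acts trivially on it, and an antisymmetric obstruction must vanish. The whole argument takes about a page (Appendix~\ref{s:local}). Antisymmetric propagators are standard \cite{BC,Les}, but we have not seen antisymmetry used for this purpose.

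The second is the family inserted at a vertex. We obtain it by moving one hole of a disk with three holes along a Whitehead product (\S\ref{ss:vertex}). The description of Borromean families by Whitehead products and braids is known; see \cite{BW,KKV,Koy}. In this model the framing is given by a formula, with no obstruction theory, and the triple product is read off from the cohomology ring of $S^k\times S^k$.

The third is the passage from a product of spheres to a sphere. We only check that the homology class of the bundle is primitive, and apply the Milnor--Moore theorem. Thus no compatibility between different Brunnian null-homotopies has to be arranged.

Apart from textbook topology, we use the Milnor--Moore theorem and the fact that Kontsevich's classes are well defined. Both are stated in \S\ref{s:classes}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Kontsevich's characteristic classes}\label{s:classes}

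Throughout, $d=2k+1\geq 5$ and $n\geq 1$. Cohomology has real coefficients.

\subsection{Trivalent graphs}
Let $\calG_{2n}$ be the real vector space whose basis consists of the connected trivalent graphs with $2n$ vertices and a cyclic order at each vertex. Let $\calA_{2n}$ be its quotient by the AS and IHX relations, and write $[\Gamma]$ for the class of $\Gamma$. If $\Gamma$ has a loop edge, then $[\Gamma]=0$ by AS. Otherwise the orientation of $\Gamma$ can equivalently be specified by numbering the vertices and directing the edges, where a transposition of two numbers or the reversal of an edge changes the sign \cite[\S3.1]{KT}.

Let $\calL_{2n}$ be the set of connected trivalent graphs without loop edges on the vertex set $\{1,\ldots,2n\}$. An element is determined by the numbers $m_{ij}(\Gamma)$ of edges joining $i$ and $j$. We orient it by directing each edge toward its larger end.

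\subsection{Framed bundles}\label{ss:framed}
Let $M$ be a $d$-dimensional integral homology sphere and let $R=M\setminus\{\infty\}$, with its end identified with that of $\R^d$. Fix a framing $\tau$ of $R$ that is Euclidean near the end. For $d=7$ there always is one, since the only obstruction lies in $\pi_6SO(7)=0$.

A \emph{framed $M$-bundle} is a smooth $R$-bundle, trivialized near the end, with a framing of the vertical tangent bundle that is Euclidean near the end. Such bundles have a classifying space $\BDiff M$. For a compact framed manifold $V$, a \emph{framed $(V,\partial)$-bundle} is defined in the same way, with the boundary in place of the end. Two framed bundles over $B$ are \emph{concordant} if they are the two ends of one over $B\times[0,1]$.

Let $X$ be the component of the Euclidean disk in the classifying space of framed $(D^d,\partial)$-bundles. After a homotopy of $\tau$, we may assume that it is Euclidean on a ball $D^d\subset R$. Inserting disk bundles into this ball gives a map $X\to\BDiff M$.

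Placing two disks side by side in a larger one makes $X$ a connected, homotopy associative $H$-space. For any such space, the theorem of Milnor and Moore \cite[Appendix]{MM} says that \emph{the Hurewicz map takes $\pi_*(X)\otimes\Q$ isomorphically onto the primitive elements of $H_*(X;\Q)$}.

\subsection{Propagators}
Let $E\to B$ be a framed $M$-bundle over a closed manifold. Let $C_l(E)$ be the fiberwise Fulton--MacPherson compactification of the space of $l$ distinct points of a fiber. It is a compact manifold with corners, whose interior is the uncompactified space. Let $\iota$ be the involution of $C_2(E)$ exchanging the two points.

The Gauss map $p:\partial C_2(E)\to S^{2k}$ records the direction from the first point $x$ to the second point $y$. This direction is measured by the framing when the points collide, and by the Euclidean coordinates at infinity. In particular, if only $x$ is at infinity, then $p$ does not depend on $y$. Let $\vol$ be the invariant form of total volume one on $S^{2k}$. Since $p\iota=-p$, we have $\iota^*p^*\vol=-p^*\vol$.

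A \emph{propagator} is a closed $2k$-form $\omega$ on $C_2(E)$ such that $\iota^*\omega=-\omega$ and $\omega$ pulls back to $p^*\vol$ on the boundary. If $B$ is a point and $S,S'\subset D^d$ are disjoint oriented $k$-spheres, then
\begin{equation}\label{eq:lk}
\int_{S\times S'}\omega=\pm\Lk(S,S').
\end{equation}
Indeed, the space of pairs in $D^d$ has the homotopy type of $S^{2k}$, and the boundary condition forces $\omega$ to be cohomologous there to the Gauss form.

\subsection{The classes}
Let $\phi_{ij}:C_{2n}(E)\to C_2(E)$ select the $i$-th and $j$-th points. Suppose that $B$ is oriented and of dimension $n(d-3)=2n(k-1)$. For a propagator $\omega$, put
\begin{equation}\label{eq:zeta}
\Omega=\sum_{\Gamma\in\calL_{2n}}[\Gamma]\prod_{i<j}\frac{(\phi_{ij}^*\omega)^{m_{ij}(\Gamma)}}{m_{ij}(\Gamma)!},
\qquad
\zeta_{2n}(E)=\frac{1}{(2n)!}\int_{C_{2n}(E)}\Omega.
\end{equation}
The form $\Omega$ has degree $6nk=\dim C_{2n}(E)$. Collecting isomorphic graphs turns (\ref{eq:zeta}) into the usual sum with weights $1/|\mathrm{Aut}\,\Gamma|$. By Kontsevich's theorem \cite{Kon} (see also \cite[\S2]{W1}, \cite{W2}), \emph{$\zeta_{2n}(E)$ is independent of $\omega$, and is the value on $B$ of a class $\zeta_{2n}\in H^{n(d-3)}(\BDiff M;\calA_{2n})$}.

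By the orientation rule for graphs and the antisymmetry of $\omega$, a permutation of the $2n$ points multiplies $\Omega$ by its sign. As $d$ is odd, it does the same to the orientation of $C_{2n}(E)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Clasper-bundles}

The goal of this section is the following theorem.

\begin{Thm}[Watanabe]\label{thm:main}
Let $d=2k+1\geq5$ and let $M$ be as in \S\ref{ss:framed}. The graph clasper-bundles of Definition~\ref{def:E} give a linear map
\[ \psi_{2n}:\calG_{2n}\to H_{n(d-3)}(\BDiff M;\R) \]
such that, for every graph $\Gamma$,
\begin{enumerate}
\item $\langle\zeta_{2n},\psi_{2n}(\Gamma)\rangle=[\Gamma]$;
\item $\psi_{2n}(\Gamma)$ lies in the Hurewicz image of $\pi_{n(d-3)}\BDiff M\otimes\Q$.
\end{enumerate}
\end{Thm}

For $d=7$, the map $2^{2n}\psi_{2n}$ has exactly the properties asserted in \cite[Theorem~4.1]{W1}. The factor $2^{2n}$ occurs there because each vertex is doubled in order to find a framing. Our model of the vertex needs no doubling, and we have no need to compare it with the one in \cite{W1}.

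\begin{Cor}[Watanabe]
For $n\geq2$ and odd $d\geq 5$,
\[ \dim\pi_{n(d-3)-1}\Diff(D^d\mbox{ \rm rel }\partial)\otimes\Q\geq\dim\calA_{2n}. \]
\end{Cor}
\begin{proof}
By the theorem, $\pi_{n(d-3)}\BDiff S^d\otimes\Q$ has dimension at least $\dim\calA_{2n}$. The map $\BDiff S^d\to B\Diff(D^d\mbox{ rel }\partial)$ has fiber $\Omega^dSO(d)$, and $\pi_qSO(d)\otimes\Q=0$ for $q>2d-3$. Since $n(d-3)+d>2d-3$, this map is injective on $\pi_{n(d-3)}\otimes\Q$.
\end{proof}

\subsection{The family at a vertex}\label{ss:vertex}

\subsubsection{The bundle}
In $\R^{k+1}$, let $D_0$ be the disk of radius 20 about the origin. Let $D_1,D_2,D_3$ be the unit disks about $c_1,c_2,0$, where $c_2=-c_1$ and $|c_1|=10$. Put $\Sigma=D_0\setminus\inn(D_1\cup D_2\cup D_3)$ and
\[ Q=D^k\times D_0,\quad V=D^k\times\Sigma,\quad T_a=D^k\times D_a,\quad S_a=\{0\}\times\partial D_a\quad(a=1,2,3). \]
Thus $V$ is a $d$-dimensional handlebody, homotopy equivalent to a wedge of three $k$-spheres, and the $S_a$ form a basis of $H_k(V)$. By Poincar\'e duality,
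\begin{equation}\label{eq:HcV}
H_c^q(\inn V)=0\qquad(q\leq k).
\end{equation}

For $a=1,2$ let $P_a=\{v\in\R^{k+1}: |v|<18,\ |v-c_a|>3\}$, and let $P=P_1\cap P_2\simeq S^k\vee S^k$. Fix an open hemisphere $\bB\subset S^{k-1}$ and a base point $s_0\notin\bB$. Choose a smooth map
\[ f:S^{k-1}\times D^k\to P \]
that is zero outside a compact subset of $\bB\times\inn D^k\cong\R^{2k-1}$ and represents the Whitehead product of the two spheres in $\pi_{2k-1}(P,0)$. It is null-homotopic in $P_1$ and in $P_2$, because each of these inclusions kills one sphere.

Let $\tV\subset S^{k-1}\times Q$ be the bundle whose fiber over $s$ is
\[ \{(u,y)\in Q: y\notin\inn(D_1\cup D_2\cup(D_3+f(s,u)))\}. \]
The fiber over $s_0$ is $V$. For $c\in[0,1]$ put $h_s^c(u,y)=(u,y+cf(s,u))$. We trivialize $\tV$ near the fiberwise boundary, by $h_s^1$ near the third tube and by the identity near the rest. The two agree near $\partial D^k\times D_0$, where $f=0$.

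\subsubsection{The framing}
Let $\tau$ be any framing of $Q$. Choose a smooth function $\chi:[0,\infty)\to[0,1]$ equal to 1 near $[0,1]$ and to 0 on $[2,\infty)$. For $z=(u,y)\in Q$ set
\begin{equation}\label{eq:framing}
\tau_s(z)=\bigl((h_s^c)_*\tau\bigr)(z),\qquad\mbox{where }c=\chi(|y-f(s,u)|).
\end{equation}
This is defined: if $c\neq0$, then $y$ and $y-f(s,u)$ lie in $D_0$, and hence so does $y-cf(s,u)$. The framing $\tau_s$ equals $(h_s^1)_*\tau$ near $h_s^1(T_3)$. It equals $\tau$ near $T_1\cup T_2\cup\partial Q$ and wherever $f$ vanishes locally. So it makes $\tV$ a framed $(V,\partial)$-bundle.

Let $O\subset\tV$ be the set of points over $\bB$ that are not on the fiberwise boundary. Then $O\cong\R^{k-1}\times\inn V$, and \emph{near $\tV\setminus O$ the bundle is identified with the product bundle, framing included}.

\begin{Lem}\label{lem:brunnian}
For $a=1,2,3$, the framed $(V\cup T_a,\partial)$-bundle obtained by gluing $S^{k-1}\times T_a$ to $\tV$ is concordant to the product bundle.
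\end{Lem}
\begin{proof}
The formulas above define a framed $(V\cup T_1,\partial)$-bundle whenever $f$ takes values in $P_2$. A null-homotopy of $f$ in $P_2$ therefore gives the concordance for $a=1$. The case $a=2$ is the same. For $a=3$ the glued bundle is $S^{k-1}\times(V\cup T_3)$ with the framings $\tau_s$. Replacing $\chi$ by $t\chi$, $0\leq t\leq1$, in (\ref{eq:framing}) deforms them to $\tau$ relative to the boundary.
\end{proof}

\subsubsection{The triple product}
In $\partial(D^k\times V)=(S^{k-1}\times V)\cup(D^k\times\partial V)$, replace the first piece by $\tV$. The result is a closed $3k$-manifold
\[ N=\tV\cup(D^k\times\partial V). \]
Projection to $V$ gives a map $r$ from a neighborhood of $N\setminus O$ to $V$. We smooth the corners of $N$ so that $r$ is smooth.

\begin{Lem}\label{lem:N}
Restriction to the fiber $V$ over $s_0$ is an isomorphism $H^q(N)\to H^q(V)$ for $q\leq k$. The basis $\eta_1,\eta_2,\eta_3$ of $H^k(N)$ dual to $S_1,S_2,S_3$ satisfies
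\[ \eta_1^2=\eta_2^2=\eta_3^2=0,\qquad\langle\eta_1\eta_2\eta_3,[N]\rangle=\pm1. \]
\end{Lem}
\begin{proof}
The space $N\setminus O=((S^{k-1}\setminus\bB)\times V)\cup(D^k\times\partial V)$ deformation retracts to $V$. By (\ref{eq:HcV}), $H^q(N,N\setminus O)=H_c^q(O)$ vanishes for $q<2k$. As $k\geq2$, the first assertion follows.

Write $D^{2k}=D^k\times D^k$, extend $f$ by zero to $\partial D^{2k}$, and let $\Sigma'=\Sigma\cup D_3$. Since $\partial V=(\partial D^k\times\Sigma)\cup(D^k\times\partial\Sigma)$, we have
\begin{equation}\label{eq:N}
N=\{(w,y)\in\partial D^{2k}\times\Sigma': y\notin\inn(D_3+f(w))\}\cup(D^{2k}\times\partial\Sigma).
\end{equation}
This is the boundary of the manifold $W$ obtained from $D^{2k}\times\Sigma'$ by attaching the $2k$-handle $D^{2k}\times D_3$ along $(w,y)\mapsto(w,y+f(w))$. The inclusion $P\subset\Sigma'$ is a homotopy equivalence and $f$ is the Whitehead product, so
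\[ W\simeq(S^k\vee S^k)\cup_f e^{2k}\simeq S^k\times S^k. \]
Here $S_1$ and $S_2$ represent the two factors, and $S_3$ bounds a cocore of the handle. Hence $\eta_1$ and $\eta_2$ extend to $W$, their squares vanish, and their product extends to an integral generator of $H^{2k}(W)$. Up to sign this generator is Lefschetz dual to the cocore. Thus $\pm\eta_1\eta_2$ is Poincar\'e dual in $N$ to $S_3$, and $\langle\eta_1\eta_2\eta_3,[N]\rangle=\pm\langle\eta_3,S_3\rangle=\pm1$.

It remains to see that $\eta_3^2=0$. This is automatic for odd $k$, in particular for $d=7$. In general, define $g:N\to S^k$ on the first piece of (\ref{eq:N}) as the direction of $y-f(w)$. Extend it over $D^{2k}\times\partial D_3$ by $y$. Over $D^{2k}\times\partial D_a$, $a=0,1,2$, use the direction of $y-f_a(w)$, where $f_1:D^{2k}\to P_1$ and $f_2:D^{2k}\to P_2$ extend $f$, and $f_0=f_1$. The map $g$ has degree $0,0,\pm1$ on $S_1,S_2,S_3$. So $\eta_3$ is pulled back from $S^k$, and its square is zero.
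\end{proof}

\subsection{Graph clasper-bundles}
Let $\Gamma\in\calL_{2n}$, and name the half-edges at the vertex $i$ as $(i,1),(i,2),(i,3)$. For each edge take a Hopf link of two round $k$-spheres, with flat spanning disks, in a small ball of its own inside $D^d\subset R$. Assign the two disks to the two half-edges. At each vertex, join the boundaries of its three disks in a chain by two arcs. Since $1+(k+1)<d$, the arcs can be chosen mutually disjoint and meeting the disks only at their ends, each end lying on only one disk.

Enlarge the chain at $i$ to a $(k+1)$-disk, by adding thin collars to its disks and widening its arcs. Then thicken this disk in the $k$ normal directions. We get an embedding $e_i:Q\to\inn D^d$ that takes $\{0\}\times D_a$ to the disk of $(i,a)$. The handlebody $V_i=e_i(V)$ stays close to three spheres and two arcs, and $e_i(T_a)$ stays close to the disk of $(i,a)$. If everything is thin enough, then for $i\neq j$:
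\begin{itemize}
\item[(G1)] $V_i$ and $V_j$ are disjoint;
\item[(G2)] $\Lk(e_i(S_a),e_j(S_b))$ is $\pm1$ if $(i,a)$ and $(j,b)$ form an edge, and is 0 otherwise;
\item[(G3)] $e_i(T_a)$ meets $V_j$ only if the edge containing $(i,a)$ ends at $j$.
\end{itemize}
Let $\tV_i$, $O_i$, $N_i$, $\eta_{ia}$ be copies of $\tV$, $O$, $N$, $\eta_a$, where $\tV_i$ is framed by applying (\ref{eq:framing}) to $e_i^*\tau$.

\begin{Def}\label{def:E}
For $I\subset\{1,\ldots,2n\}$ let $B_I=(S^{k-1})^I$. The framed $M$-bundle $E_I\to B_I$ is obtained from $B_I\times R$ by replacing $B_I\times V_i$, for each $i\in I$, with the pullback of $\tV_i$ along the $i$-th projection. The \emph{graph clasper-bundle} of $\Gamma$ is $E^\Gamma=E_{\{1,\ldots,2n\}}$.
\end{Def}

The bundle $E_I$ is also the restriction of $E^\Gamma$ to the subproduct on which the coordinates outside $I$ equal $s_0$. All these bundles are products outside $D^d$, so their classifying maps factor through $X$.

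\subsection{Evaluation of the classes on graph clasper-bundles}

\subsubsection{Local propagators}
For $i\in I$, we also write $O_i$ for the preimage of $O_i$ in $E_I$. Near $E_I\setminus O_i$ the $i$-th surgery has changed nothing. So forgetting the $i$-th coordinate of $B_I$ defines there a map $q_i$ to $E_{I\setminus i}$, which is a framing-preserving open embedding on each fiber. Let $F_i\subset C_2(E_I)$ be the closed set of pairs with neither point in $O_i$. Near $F_i$ we get an induced map to $C_2(E_{I\setminus i})$, again called $q_i$. It commutes with $\iota$ and with the Gauss maps.

\begin{Prop}\label{prop:local}
There are propagators $\omega_I$ on $C_2(E_I)$, for all $I\subset\{1,\ldots,2n\}$, such that $\omega_I=q_i^*\omega_{I\setminus i}$ near $F_i$ whenever $i\in I$.
\end{Prop}
The proof is in Appendix~\ref{s:local}.

\subsubsection{Proof of Theorem~\ref{thm:main}}
We show that $\zeta_{2n}(E^\Gamma)=\pm[\Gamma]$ and that the class of $E^\Gamma$ is in the rational Hurewicz image. This suffices. For a basis element of $\calG_{2n}$ without loop edges, number its vertices and define $\psi_{2n}$ to be the class of $E^\Gamma$, with the base oriented so that the sign in (1) is correct. On graphs with a loop edge put $\psi_{2n}=0$.

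\begin{proof}[Proof of {\rm (1)}]
We compute (\ref{eq:zeta}) with the propagator $\omega=\omega_{\{1,\ldots,2n\}}$.

\emph{Step 1: one point in each handlebody.}
Near a configuration with no point in $O_i$, the top-degree form $\Omega$ is pulled back by $q_i$ from a manifold of smaller dimension, so it vanishes. There are $2n$ points and $2n$ disjoint sets $O_i$. Hence only configurations with exactly one point in each handlebody contribute. They form $(2n)!$ copies of $\tV_1\times\cdots\times\tV_{2n}$, which contribute equally by the symmetry noted after (\ref{eq:zeta}). Thus
\[ \zeta_{2n}(E^\Gamma)=\pm\int_{\tV_1\times\cdots\times\tV_{2n}}\Omega. \]
Apply Proposition~\ref{prop:local} successively to all indices other than $i$ and $j$. It shows that on this product $\phi_{ij}^*\omega$ is the pullback of the restriction $\theta_{ij}$ of $\omega_{\{i,j\}}$ to $\tV_i\times\tV_j$.

\emph{Step 2: closing up.}
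Extend $\theta_{ij}$ to $N_i\times N_j$ by the forms
\[
\begin{array}{ll}
(r\times1)^*\omega_{\{j\}}&\mbox{near }(N_i\setminus O_i)\times\tV_j,\\[2pt]
(1\times r)^*\omega_{\{i\}}&\mbox{near }\tV_i\times(N_j\setminus O_j),\\[2pt]
(r\times r)^*\omega_\emptyset&\mbox{near }(N_i\setminus O_i)\times(N_j\setminus O_j).
\end{array}
\]
By Proposition~\ref{prop:local} these agree with each other and with $\theta_{ij}$ on the overlaps, so the extension is smooth and closed. Where the $i$-th coordinate is outside $O_i$, the extended integrand is pulled back along $r$ in that coordinate. It vanishes there because $\dim V=2k+1<3k=\dim N$. So the integral is unchanged, and
\begin{equation}\label{eq:cup}
\zeta_{2n}(E^\Gamma)=\pm\sum_{\Gamma'\in\calL_{2n}}[\Gamma']\,
\Bigl\langle\prod_{i<j}\frac{[\theta_{ij}]^{m_{ij}(\Gamma')}}{m_{ij}(\Gamma')!},[N_1\times\cdots\times N_{2n}]\Bigr\rangle.
\end{equation}

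\emph{Step 3: the class of $\theta_{ij}$.}
By Lemma~\ref{lem:N}, $H^q(N)=0$ for $0<q<k$. So $[\theta_{ij}]$ has K\"unneth components only in bidegrees $(0,2k)$, $(k,k)$ and $(2k,0)$.

The first is the class of $\theta_{ij}$ on $\{x\}\times N_j$, where $x$ is a point of the fiber $V_i$ over $s_0$. Move $x$ to the sphere at infinity along a path in the connected set $R\setminus V_j$. The forms $\omega_{\{j\}}$ and $(1\times r)^*\omega_\emptyset$ then define a closed form on $[0,1]\times N_j$. It restricts to zero at the far end, where the Gauss map is constant. Hence the $(0,2k)$-component vanishes, and likewise the $(2k,0)$-component.

By Lemma~\ref{lem:N}, the $(k,k)$-component is determined by its restriction to $V_i\times V_j$. There $\theta_{ij}=\omega_\emptyset$, so (\ref{eq:lk}) and (G2) give
\[ [\theta_{ij}]=\sum_{e}t_e,\qquad t_e=\pm\eta_{ia}\eta_{jb}, \]
where $e=\{(i,a),(j,b)\}$ runs over the edges of $\Gamma$ joining $i$ and $j$.

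\emph{Step 4: multiplication.}
The $3n$ classes $t_e$ have even degree, so they commute. By Lemma~\ref{lem:N} each has square zero, and their product evaluates to $\pm1$ on $N_1\times\cdots\times N_{2n}$. Therefore the term of $\Gamma'$ in (\ref{eq:cup}) vanishes unless $m_{ij}(\Gamma')\leq m_{ij}(\Gamma)$ for all $i<j$. Both graphs have $3n$ edges, so this forces $\Gamma'=\Gamma$. For $\Gamma'=\Gamma$ the product in (\ref{eq:cup}) is $\prod_et_e$. Hence $\zeta_{2n}(E^\Gamma)=\pm[\Gamma]$.
\end{proof}

\begin{proof}[Proof of {\rm (2)}]
Let $x_I\in H_*(X;\Q)$ be the image of $[B_I]$ under the classifying map of $E_I$, and let $x=x_{\{1,\ldots,2n\}}$.

Suppose that $I$ is neither empty nor the whole set. As $\Gamma$ is connected, some half-edge $(i,a)$ with $i\in I$ belongs to an edge ending outside $I$. By (G1) and (G3), $e_i(V\cup T_a)$ is disjoint from $V_j$ for all $j\in I\setminus i$. Applying Lemma~\ref{lem:brunnian} inside $e_i(V\cup T_a)$, we see that $E_I$ is concordant, as a framed disk bundle, to the pullback of $E_{I\setminus i}$. Its classifying map thus factors up to homotopy through $B_{I\setminus i}$, which has smaller dimension. So $x_I=0$.

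The diagonal of a product of spheres gives the coproduct of $x$ as $\sum_I\pm x_I\otimes x_{I^c}$, which therefore equals $x\otimes1+1\otimes x$. By the Milnor--Moore theorem, $x$ comes from $\pi_{n(d-3)}(X)\otimes\Q$. Now apply the map $X\to\BDiff M$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further directions}

For even $d$ the propagator is symmetric rather than antisymmetric, so the argument of the appendix does not dispose of the diagonal. It would be interesting to find an equally short replacement for the localization in \cite{W4}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Construction of the local propagators}\label{s:local}

For a real vector space $H$ on which $\iota$ acts, let $H^-$ be its $(-1)$-eigenspace. Taking this eigenspace is an exact functor. For $I\subset\{1,\ldots,2n\}$ put
\[ C=C_2(E_I),\qquad F=\bigcup_{i\in I}F_i,\qquad U=C\setminus(F\cup\partial C). \]
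Thus $U$ consists of the pairs of distinct points of a fiber that meet $O_i$ for every $i\in I$.

\begin{Lem}\label{lem:vanish}
$H_c^d(U)^-=0$.
\end{Lem}
\begin{proof}
Let $A_i=\inn V_i$. Let $Y\subset R\times R$ be the open set of pairs, not necessarily distinct, that meet $A_i$ for every $i\in I$, and let $\Delta$ be its intersection with the diagonal. The set $U$ lies over $\bB^I$. Trivializing each $\tV_i$ over $\bB$, relative to the boundary, gives an $\iota$-equivariant identification
\[ U\cong\R^{|I|(k-1)}\times(Y\setminus\Delta). \]
So $H_c^d(U)^-\cong H_c^q(Y\setminus\Delta)^-$ with $q=d-|I|(k-1)$. In the exact sequence
\[ H_c^{q-1}(\Delta)\to H_c^q(Y\setminus\Delta)\to H_c^q(Y), \]
the involution acts trivially on the first term, since it fixes $\Delta$ pointwise. It is therefore enough to show that $H_c^q(Y)=0$.

The cohomology $H_c^*(R)$ is concentrated in degree $d$. By (\ref{eq:HcV}), the cohomology with compact supports of $A_i\times R$ and of $A_i\times A_j$ vanishes in degrees at most $2k+1=d$. There are four cases.
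\begin{itemize}
\item If $I=\emptyset$, then $Y=R\times R$ and $q=d<2d$.
\item If $I=\{i\}$, then $Y=(A_i\times R)\cup(R\times A_i)$ and $q<d$, because $k\geq2$. Both outer terms vanish in the Mayer--Vietoris sequence
\[ H_c^q(A_i\times R)\oplus H_c^q(R\times A_i)\to H_c^q(Y)\to H_c^{q+1}(A_i\times A_i). \]
\item If $I=\{i,j\}$, then $Y=(A_i\times A_j)\sqcup(A_j\times A_i)$ and $q<d$.
\item If $|I|\geq3$, then $Y$ is empty.
\end{itemize}
In each case $H_c^q(Y)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
We use induction on $|I|$, starting with $I=\emptyset$, where $F$ is empty. Suppose that $\omega_J$ has been constructed for all proper subsets $J$ of $I$. For distinct $i,j\in I$, near $F_i\cap F_j$ we have
\[ q_i^*\omega_{I\setminus i}=q_i^*q_j^*\omega_{I\setminus\{i,j\}}=q_j^*q_i^*\omega_{I\setminus\{i,j\}}=q_j^*\omega_{I\setminus j}. \]
So the forms $q_i^*\omega_{I\setminus i}$ fit together to a closed antisymmetric form near $F$, with boundary values $p^*\vol$. By a partition of unity followed by antisymmetrization, there is an antisymmetric $2k$-form $\alpha$ on $C$ that agrees with this form near $F$ and pulls back to $p^*\vol$ on all of $\partial C$.

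Consider the complex of forms on $C$ that vanish near $F$ and pull back to zero on $\partial C$. By the de Rham theorem its cohomology is $H_c^*(C\setminus F,\partial C\setminus F)=H_c^*(U)$. The form $d\alpha$ is an antisymmetric cocycle of degree $d$ in this complex. By Lemma~\ref{lem:vanish}, $d\alpha=d\beta$ for some $\beta$ in the complex. Then
\[ \omega_I=\alpha-\tfrac12(\beta-\iota^*\beta) \]
is a propagator, and it agrees with $q_i^*\omega_{I\setminus i}$ near $F_i$ for every $i\in I$.
\end{proof}

\begin{Rem}
The full group $H_c^d(U)$ is not always zero. For $I=\{i\}$, the proof of Lemma~\ref{lem:vanish} gives $H_c^d(U)\cong H_c^{k+1}(\inn V)\cong\R^3$. This is the counterpart of the obstruction that is evaluated in \cite[Appendix~C]{W1} on three Lescop cycles.
\end{Rem}

\end{document}
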